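# A short proof of the Djament–Touzé homological finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djament and Touzé gave conditions under which every finite length functor from an additive category to finite-dimensional vector spaces has a resolution by finitely generated projectives. We give a short, self-contained proof of their theorem in its full generality. Instead of decomposing the simple functors, we cover each of them by a functor $k[\sigma]\otimes\rho^{\otimes d}$, with $\sigma$ and $\rho$ additive, whose finiteness properties can be checked directly.

## 1. Introduction

Throughout, $k$ is a field and $\mathcal A$ is an essentially small additive category. We write $h_a=\mathcal A(a,-)$, and $a^m$ for the direct sum of $m$ copies of $a$. For a set $X$, the vector space $k[X]$ has basis $([x])_{x\in X}$. Unlabelled tensor products of functors are taken pointwise over $k$.

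Let $\mathcal F$ be the category of all functors from $\mathcal A$ to $k$-vector spaces. A functor is *finite-dimensional* if all its values are. For a commutative ring $K$, let $\mathrm{Add}_K$ be the category of additive functors from $\mathcal A$ to $K$-modules.

The *standard projectives* are the finite direct sums of functors $k[h_a]$ in $\mathcal F$, and the functors $K\otimes_{\mathbb Z}h_a$ in $\mathrm{Add}_K$. An object $X$ of one of these categories is $FP_n$ (written $pf_n$ in [DT1]) if there is an exact sequence
$$P_n\to\dots\to P_0\to X\to0$$
with all $P_i$ standard projective. Every object is $FP_n$ for $n<0$, and $FP_\infty$ means $FP_n$ for all $n$.

An ideal $\mathcal I$ of $\mathcal A$ is *$k$-cotrivial* if each group $(\mathcal A/\mathcal I)(x,y)$ is finite, of order invertible in $k$.

**Theorem** ([DT1, Théorème 8.1]). *Let $n\in\mathbb N\cup\{\infty\}$. Assume the following.*

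* **(H1)** *For every $k$-cotrivial ideal $\mathcal I$ and every object $a$, the functor $(\mathcal A/\mathcal I)(a,-)$ has finite length and is $FP_n$ in $\mathrm{Add}_{\mathbb Z}$.*
* **(H2)** *Every finite-dimensional simple object of $\mathrm{Add}_k$ is $FP_n$ in $\mathrm{Add}_k$.*
* **(H3)** *If $k$ has characteristic $p>0$, then every functor ${}_ph_a=\ker(p\colon h_a\to h_a)$ is $FP_{n-2}$ in $\mathrm{Add}_{\mathbb F_p}$.*

*Then every finite-dimensional functor of finite length is $FP_n$ in $\mathcal F$.*

In [DT1] the first hypothesis is that the category of functors from $\mathcal A/\mathcal I$ to $k$-vector spaces is locally finite, and that $\mathcal I(a,-)$ is $FP_{n-1}$. This implies (H1). Indeed, $\sigma=h_a/\mathcal I(a,-)$ is then $FP_n$. The finitely generated functor $k[\sigma]$ has finite length, and so does $\sigma$, because $\sigma'\mapsto k[\sigma']$ preserves strict inclusions.

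**Corollary** ([DT1, Théorème 1]). *Let $A$ be a ring such that $A$ and $A\otimes_{\mathbb Z}k$ are right noetherian. Let $\mathcal A$ be the category of finitely generated projective left $A$-modules. Then every finite-dimensional functor of finite length is $FP_\infty$ in $\mathcal F$.*

*Proof.* Evaluation at $A$ identifies $\mathrm{Add}_K$ with the category of right $A\otimes_{\mathbb Z}K$-modules. The functors in (H1)–(H3) correspond to finitely generated modules over the right noetherian rings $A$, $A\otimes_{\mathbb Z}k$ and $A/p$, so they are $FP_\infty$. Those in (H1) correspond to modules with finitely many elements, so they have finite length. ∎

### Previous work

Schwartz's lemma [FLS, §10] treats polynomial functors over a finite field. For a finite ring, Putman–Sam [PS] and Sam–Snowden [SS] proved that $\mathcal F$ is locally noetherian. Djament, Touzé and Vespa [DTV] proved the Corollary with $FP_1$ in place of $FP_\infty$.

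The only previous proof of the Theorem that I know is the one in [DT1]. It uses:

* the two Steinberg-type decomposition theorems of [DTV];
* Pirashvili's description of polynomial functors modulo those of lower degree;
* strict polynomial functors and Schur algebras;
* Mac Lane's cubical construction and Cartan's computation of the stable homology of Eilenberg–Mac Lane spaces;
* a theory of supports of higher presentation.

For the Corollary it also uses the Putman–Sam–Snowden theorem. The later papers [DT2, DT3] prove $FP_\infty$ for certain functors of infinite length, under stronger assumptions on the ring. They build on [DT1] or [DTV].

### What is new

What is new is the proof, which reduces the Theorem to three statements about the functors
$$T=k[\sigma]\otimes\rho^{\otimes d},\qquad \sigma\in\mathrm{Add}_{\mathbb Z},\quad \rho\in\mathrm{Add}_k,\quad d\ge0 .$$

**Proposition A.** *Every finite-dimensional simple object of $\mathcal F$ is a quotient of some $T$ in which $\sigma=(\mathcal A/\mathcal I)(a,-)$ for a $k$-cotrivial ideal $\mathcal I$, and $\rho$ is finite-dimensional of finite length.*

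**Proposition B.** *Suppose that $\sigma$ and $\rho$ have finite length, that the values of $\sigma$ are finite of order invertible in $k$, and that $\rho$ is finite-dimensional. Then $T$ has finite length.*

**Proposition C.** *Assume (H3). If $\sigma$ is $FP_n$ in $\mathrm{Add}_{\mathbb Z}$ and $\rho$ is $FP_n$ in $\mathrm{Add}_k$, then $T$ is $FP_n$ in $\mathcal F$.*

The proofs use none of the five ingredients listed above, and quote no result of [DT1] or [DTV]. The one noetherianity statement we need is proved in full (Lemma 1). Beyond basic algebra, we quote only the homology of an abelian group with coefficients in a field of characteristic zero.

Several ideas are borrowed. Defining a cotrivial ideal by a unipotence condition comes from [DTV, §4]. Passing from ascending to descending chains by character duality comes from [DTV, §11]. Lemma 1 and its proof are due to Sam and Snowden [SS, §8]. The case $d=0$ of Proposition B was proved by another method in [DG], and [DTV] deduces related results on tensor products from its decomposition theorems. The statements of Lemmas 4 and 5 are in [DT1]. The comparison of the two multiplications by $2$ in Lemma 5 is familiar from the Breen–Deligne resolution [S, Lecture IV], and substitution into a universal resolution also appears in [DT2].

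## 2. Proof of the Theorem from the three propositions

We may assume from now on that $n$ is finite. Let $0\to X\to Y\to Z\to0$ be exact. The horseshoe lemma and the mapping cone construction give, respectively:

* **(F1)** If $X$ and $Z$ are $FP_m$, so is $Y$.
* **(F2)** If $X$ is $FP_{m-1}$ and $Y$ is $FP_m$, then $Z$ is $FP_m$.

We show by induction on $m\le n$ that all finite-dimensional functors of finite length are $FP_m$. There is nothing to prove for $m<0$. For the inductive step, by (F1) it suffices to treat a simple functor $S$.

Take an epimorphism $T\to S$ as in Proposition A. By (H1) and Proposition B, the finite-dimensional functor $T$ has finite length. So the kernel of $T\to S$ is $FP_{m-1}$ by induction. By (H1), (H2) and (F1), the functors $\sigma$ and $\rho$ are $FP_n$ in their additive categories. So $T$ is $FP_n$ by Proposition C. By (F2), $S$ is $FP_m$. ∎

## 3. Proof of Proposition A

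Let $S$ be simple and finite-dimensional, and choose $a$ with $S(a)\neq0$.

**Step 1: finite-dimensional commutative algebras.** Regard $k[\mathcal A(x,y)]$ as the group algebra of the additive group $\mathcal A(x,y)$. Let $J(x,y)$ consist of the elements $\sum c_f[f]$ such that
$$\sum c_f\,S(\beta f\alpha+\gamma)=0\quad\text{for all } z \text{ and all }\ \alpha\colon a\to x,\ \ \beta\colon y\to z,\ \ \gamma\colon a\to z .$$
Since $\gamma$ is arbitrary, $J(x,y)$ is an ideal of the group algebra. Since $\alpha$ and $\beta$ are arbitrary, $J$ is stable under composition with morphisms on either side. The factorization
$$\beta f\alpha+\gamma=\begin{pmatrix}\beta&\gamma\end{pmatrix}(f\oplus1_a)\begin{pmatrix}\alpha\\ 1_a\end{pmatrix}$$
shows that $J(x,y)$ contains the kernel of the linear map
$$k[\mathcal A(x,y)]\to\mathrm{Hom}_k\big(S(x\oplus a),S(y\oplus a)\big),\qquad [f]\mapsto S(f\oplus1_a).$$
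Thus $R(x,y)=k[\mathcal A(x,y)]/J(x,y)$ defines a bifunctor to finite-dimensional commutative $k$-algebras.

**Step 2: the ideal.** Put
$$\mathcal I(x,y)=\{f : [f]-1\text{ is nilpotent in }R(x,y)\}.$$
There are finitely many $k$-algebra homomorphisms from $R(x,y)$ to an algebraic closure $\bar k$. View them as characters $\chi\colon\mathcal A(x,y)\to\bar k^\times$. Then $\mathcal I(x,y)$ is the intersection of their kernels, so it is a subgroup. By functoriality of $R$, $\mathcal I$ is an ideal of $\mathcal A$.

Functoriality with respect to $m\cdot1_y$ shows that this finite set of characters is stable under $\chi\mapsto\chi^m$ for all $m$. So each $\chi$ has finite order. Its image is therefore a finite subgroup of $\bar k^\times$, and such a subgroup has order invertible in $k$. As $(\mathcal A/\mathcal I)(x,y)$ embeds in the product of these images, $\mathcal I$ is $k$-cotrivial.

**Step 3: the cover.** Write $R=R(a,-)$, $I=\mathcal I(a,-)$ and $\sigma=h_a/I$. Let $N(x)$ be the ideal of $R(x)$ generated by the elements $[f]-1$ with $f\in I(x)$. Then $N$ is a subfunctor of $R$, each $N(x)$ is nilpotent, and $R/N$ is a quotient of $k[\sigma]$.

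A nonzero vector $v\in S(a)$ gives an epimorphism $R\to S$, $[f]\mapsto S(f)v$. The image of each power $N^j$ of the ideal $N$ is $S$ or $0$, and for large $j$ it vanishes at $a$. Hence $S$ is a quotient of $N^d/N^{d+1}$ for some $d\geq0$.

The natural map $I\to N/N^2$, $f\mapsto[f]-1$, is additive. The $k$-span $\rho$ of its image is a quotient of $k\otimes_{\mathbb Z}I$, so it is an additive functor. It is finite-dimensional, and it generates $N/N^2$ as a module over $k[\sigma]$. Multiplication therefore gives
$$k[\sigma]\otimes\rho^{\otimes d}\twoheadrightarrow N^d/N^{d+1}\twoheadrightarrow S .$$

**Step 4: arranging that $\rho$ has finite length.** The functor $\rho$ has a finite filtration in which each factor is simple or vanishes at $a$. To see this, use induction on $\dim\rho(a)$. A nonzero element of $\rho(a)$ generates a subfunctor $\rho'$, which has a maximal proper subfunctor $\rho''$. The simple functor $\rho'/\rho''$ is nonzero at $a$, so the induction hypothesis applies to $\rho''$ and $\rho/\rho'$.

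It follows that $k[\sigma]\otimes\rho^{\otimes d}$ has a finite filtration with factors $k[\sigma]\otimes\rho_1\otimes\dots\otimes\rho_d$, where each $\rho_i$ is simple or vanishes at $a$. Being simple, $S$ is a quotient of one of these factors. In that factor all the $\rho_i$ are simple, because $S(a)\ne0$. Now replace $\rho$ by $\rho_1\oplus\dots\oplus\rho_d$. ∎

## 4. Proof of Proposition B

Let $\Sigma$ be a finite set. View a word $w\in\Sigma^m$ as a map $\{1,\dots,m\}\to\Sigma$. A map $u\colon\{1,\dots,m'\}\to\{1,\dots,m\}$ then induces $u^*\colon\Sigma^m\to\Sigma^{m'}$, $w\mapsto wu$.

**Lemma 1.** *The families of subspaces $(W_m\subseteq k[\Sigma^m])_{m\ge0}$ that are stable under all the maps $u^*$ satisfy the ascending chain condition.*

*Proof.* We use Higman's lemma [H]: *in any infinite sequence of words over a finite alphabet, some word is a subsequence of a later one.*

Here is Nash-Williams's proof [NW]. Take a counterexample $w_1,w_2,\dots$ in which each word is as short as possible given its predecessors. No word is empty, so infinitely many of them, $w_{i_1},w_{i_2},\dots$, begin with the same letter. Deleting that letter gives a counterexample $w_1,\dots,w_{i_1-1},w'_{i_1},w'_{i_2},\dots$, contradicting minimality.

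Now order $\Sigma$ totally, and order each $\Sigma^m$ lexicographically. The *leading word* of a nonzero vector is the largest word occurring in it. The number of leading words of a subspace equals its dimension.

Call $u$ *ordered* if it is surjective and $t\mapsto\min u^{-1}(t)$ is increasing. In that case, if $w$ and $w'$ first differ at $t$, then $wu$ and $w'u$ first differ at $\min u^{-1}(t)$. So $u^*$ is strictly increasing, and it carries leading words to leading words.

Suppose that $W^1\subsetneq W^2\subsetneq\cdots$ are stable families. Choose a leading word $w_j$ of $W^{j+1}$ that is not a leading word of $W^j$. In each $w_j$, mark the first occurrence of each letter. Infinitely many $w_j$ use the same set of letters; apply Higman's lemma to these marked words. We obtain $i<j$ and a strictly increasing map $e$ that preserves marks and satisfies $w_je=w_i$.

Define $u(e(t))=t$. For a position $s$ outside the image of $e$, let $u(s)$ be the first position of the letter $w_j(s)$ in $w_i$. Then $w_j=w_iu$. Since $e$ preserves marks, $\min u^{-1}(t)=e(t)$, so $u$ is ordered. As $w_i$ is a leading word of $W^j$, so is $w_j$. This is a contradiction. ∎

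Let $\mathcal A_a$ be the full subcategory of $\mathcal A$ on the objects $a^m$, $m\geq0$.

**Lemma 2.** *If the values of $\sigma$ are finite of order invertible in $k$ and $\rho$ is finite-dimensional, then the restriction of $T$ to $\mathcal A_a$ has finite length.*

*Proof.* Extension of scalars preserves strict inclusions, so we may assume that $k$ is algebraically closed. Let $\Omega$ be a basis of $\rho(a)$ together with $0$, and put $\Sigma=\sigma(a)\times\Omega^d$. The set $\Omega^m$ spans $\rho(a)^m$, so we have surjections
$$k[\Sigma^m]=k[\sigma(a)^m]\otimes k[\Omega^m]^{\otimes d}\twoheadrightarrow k[\sigma(a)^m]\otimes\big(\rho(a)^m\big)^{\otimes d}=T(a^m).$$
They intertwine $u^*$ with the action of the morphism $a^m\to a^{m'}$ whose $s$-th component is the $u(s)$-th projection. Taking preimages and applying Lemma 1, we get the ascending chain condition for subfunctors of $T|_{\mathcal A_a}$.

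The characters $\hat\sigma(x)=\mathrm{Hom}(\sigma(x),k^\times)$ form a basis of the functions $\sigma(x)\to k$. So the pointwise dual of $T$ is $k[\hat\sigma]\otimes(\rho^*)^{\otimes d}$, a functor of the same form on $\mathcal A^{\mathrm{op}}$. Its restriction also satisfies the ascending chain condition. Taking annihilators gives the descending chain condition for $T|_{\mathcal A_a}$. ∎

In the setting of the Corollary, every object is a retract of some $A^m$, and Proposition B is already proved. For general $\mathcal A$ we need one more lemma.

**Lemma 3.** *Consider finitely many simple additive functors $\tau$, each with values in finite-dimensional vector spaces over some field $K_\tau$, and each nonzero at $a$. For every object $x$ there are $r\ge1$ and an endomorphism $f$ of $x^r$ such that $f$ factors through an object of $\mathcal A_a$ and every $\tau(f)$ is bijective.*

*Proof.* We may discard the $\tau$ with $\tau(x)=0$. Let $L\subseteq\mathrm{End}(x)$ be the ideal of maps that factor through an object of $\mathcal A_a$. For a given $\tau$, let $E'\subseteq E$ be the $K_\tau$-spans of $\tau(L)$ and $\tau(\mathrm{End}(x))$.

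Since $\tau$ is simple, it is generated by any nonzero $v\in\tau(x)$, and also by $\tau(a)$. Hence $E'v=\tau(x)$. The finite-dimensional algebra $E$ thus has a faithful simple module, so it is simple. Its nonzero ideal $E'$ therefore contains $1$.

We can now choose $f_0,\dots,f_s\in L$ such that, for every $\tau$, the polynomial $\det\big(\sum_j t_j\tau(f_j)\big)$ is nonzero. Let $b$ exceed all the dimensions $\dim\tau(x)$. The substitution $t_j=t^{b^j}$ keeps the monomials of this polynomial distinct, so
$$D_\tau(t)=\det\Big(\sum_j t^{b^j}\tau(f_j)\Big)\neq0\quad\text{in }K_\tau[t].$$

The polynomials $1+t+\dots+t^{\ell-1}$, for $\ell$ prime, are pairwise coprime over every field. So one of them, $q$, is coprime to every $D_\tau$. Let $M$ be its companion matrix, an $r\times r$ integer matrix, and put
$$f=\sum_jM^{b^j}\otimes f_j\in\mathrm{End}(x^r).$$
The entries of $f$ lie in $L$, so $f$ factors through an object of $\mathcal A_a$. Triangularizing $M$ over $\overline{K_\tau}$ gives $\det\tau(f)=\prod_\lambda D_\tau(\lambda)$, where $\lambda$ runs over the roots of $q$ with multiplicity. This product is nonzero. ∎

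*Proof of Proposition B.* Each composition factor of $\sigma$ is killed by a prime, since its $\ell$-torsion is a subfunctor and is nonzero for some prime $\ell$. Taking a direct sum, choose $a$ at which all composition factors of $\sigma$ and $\rho$ are nonzero.

Given $x$, apply Lemma 3 to these factors. Then $\sigma(f)$ and $\rho(f)$ are bijective, and hence so is $T(f)$. As $T$ is finite-dimensional, $Q(f)$ is bijective for every subquotient $Q$ of $T$.

If $Q$ vanishes on $\mathcal A_a$, then also $Q(f)=0$. So $Q(x^r)=0$, and its retract $Q(x)$ is zero. Since $x$ was arbitrary, $Q=0$. Thus restriction to $\mathcal A_a$ preserves strict inclusions between subfunctors of $T$, and Lemma 2 finishes the proof. ∎

## 5. Proof of Proposition C

We need two consequences of (F2).

* **(F3)** An exact functor that takes standard projectives to $FP_m$ objects takes $FP_m$ objects to $FP_m$ objects.
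* **(F4)** Let $C$ be a chain complex in degrees $\geq0$. If $C_i$ is $FP_{m-i}$ for $i\geq0$, and $H_i(C)$ is $FP_{m-i-1}$ for $i>0$, then $H_0(C)$ is $FP_m$.

For (F4), put $Q_i=C_i/\partial C_{i+1}$. The exact sequences
$$0\to H_{i+1}(C)\to Q_{i+1}\to C_i\to Q_i\to0$$
show, by descending induction from $i=m+1$, that $Q_i$ is $FP_{m-i}$. For (F3), apply (F4) to the image of a resolution.

**Lemma 4.** *If $\sigma$ is $FP_m$ in $\mathrm{Add}_{\mathbb Z}$, then $k[\sigma]$ is $FP_m$ in $\mathcal F$.*

*Proof.* Use induction on $m$, the case $m<0$ being empty. Choose an exact sequence $0\to\sigma'\to h_a\to\sigma\to0$ in which $\sigma'$ is $FP_{m-1}$.

The space $k[h_a(x)]$ is a free module over the group algebra $k[\sigma'(x)]$, with coinvariants $k[\sigma(x)]$. So the bar complex of the group $\sigma'(x)$ with these coefficients is a resolution of $k[\sigma(x)]$, natural in $x$. Its term of degree $i$ is $k[(\sigma')^{i}\oplus h_a]$. This is standard projective for $i=0$, and $FP_{m-1}$ for $i>0$ by induction. Apply (F4). ∎

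**Lemma 5.** *Assume (H3). If $\rho$ is $FP_n$ in $\mathrm{Add}_k$, then it is $FP_n$ in $\mathcal F$.*

*Proof.* By (F3), it suffices to treat $\rho=k\otimes_{\mathbb Z}h_a$.

*Characteristic zero.* For every abelian group $G$ there is a natural isomorphism $H_i(G;k)\cong\Lambda^i(k\otimes_{\mathbb Z}G)$ [B, Theorem V.6.4]. The last differential $k[G]\to k$ of the bar complex is zero. Dropping the term $k$ and taking $G=h_a(x)$, we get a complex of standard projectives with
$$B_i=k[h_a^{\,i+1}],\qquad H_i(B)=\Lambda^{i+1}\rho\qquad(i\geq0).$$

Multiplication by $2$ on $h_a$ induces a chain map $\phi\colon B\to B$. On $H_i(B)$, the map $\phi-2\cdot\mathrm{id}$ is the scalar $2^{i+1}-2$, which is zero for $i=0$ and invertible for $i>0$. Its mapping cone is therefore a complex of standard projectives with homology $\rho$ in degrees $0$ and $1$, and zero elsewhere. By (F4), if $\rho$ is $FP_{m-2}$ then it is $FP_m$. So $\rho$ is $FP_\infty$.

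*Characteristic $p$.* We first show, by induction on $m\le n$, that all the functors $h_a/p$ are $FP_m$ in $\mathrm{Add}_{\mathbb Z}$. They are the standard projectives of $\mathrm{Add}_{\mathbb F_p}$. So the induction hypothesis, (H3) and (F3) show that ${}_ph_a$ is $FP_{m-2}$ in $\mathrm{Add}_{\mathbb Z}$. To complete the step, apply (F2) twice to
$$0\to{}_ph_a\to h_a\xrightarrow{\ p\ }h_a\to h_a/p\to0 .$$

Next consider functors on finite-dimensional $\mathbb F_p$-vector spaces $V$. The projective generators $V\mapsto k[V^r]$ are noetherian, by Lemma 1 with $\Sigma=\mathbb F_p^r$. So the quotient $k\otimes_{\mathbb F_p}V$ of $k[V]$ has a natural resolution by finite direct sums of functors $k[V^r]$.

By Yoneda's lemma, the components of the differentials are $k$-linear combinations of maps given by matrices over $\mathbb F_p$. The same formulas define a complex for every $\mathbb F_p$-vector space $V$. It is still a resolution, because $V$ is the directed union of its finite-dimensional subspaces.

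Substituting $V=h_a/p$ gives a resolution of $\rho$ by finite direct sums of functors $k[(h_a/p)^r]$. These are $FP_n$ by Lemma 4, so $\rho$ is $FP_n$ by (F4). ∎

*Proof of Proposition C.* By Lemmas 4 and 5, both $k[\sigma]$ and $\rho$ are $FP_n$ in $\mathcal F$. Over a field, the tensor product of two resolutions is a resolution, and $k[h_a]\otimes k[h_b]\cong k[h_{a\oplus b}]$. So a tensor product of $FP_n$ functors is $FP_n$. ∎

This completes the proof of the Theorem.

## Appendix. The companion theorem on polynomial functors

The introduction of [DT1] states a second, independent result, Théorème 2. For completeness we prove it with the bound given there in §4. The argument condenses that of [FLS] and [DT1], and no novelty is claimed for it.

Let $A$ be any ring, let $\mathcal A$ be the category of finitely generated projective left $A$-modules, and put $P_m=k[h_{A^m}]$. The natural splitting $F(x\oplus A)=F(x)\oplus\Delta F(x)$ defines an exact endofunctor $\Delta$ of $\mathcal F$ that commutes with direct sums. The functor $\Delta P_m$ is a direct sum of copies of $P_m$.

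**Proposition.** *If $F$ is polynomial of degree at most $d$, that is, $\Delta^{d+1}F=0$, then $F$ has a resolution whose term of degree $i$ is a direct sum of copies of $P_{(i+1)d}$.*

*Proof.* If $\Delta G$ is generated by its value at $A^m$, then $G$ is generated by its value at $A^{m+1}$. Indeed, let $Q$ be the quotient of $G$ by the subfunctor generated by $G(A^{m+1})$. Then $\Delta Q$ is a quotient of $\Delta G$ that vanishes at $A^m$, so $\Delta Q=0$. Thus $Q$ is constant, and hence zero.

Put $K_0=F$. Then $\Delta^dK_0$ is constant, so it is a sum of copies of $P_0$. Suppose that $\Delta^dK_i$ is a summand of a sum of copies of $P_{id}$. By the first paragraph there is an exact sequence $0\to K_{i+1}\to X_i\to K_i\to0$ in which $X_i$ is a sum of copies of $P_{(i+1)d}$. It splits after applying $\Delta^d$, since $\Delta^dK_i$ is projective. So $\Delta^dK_{i+1}$ is a summand of a sum of copies of $P_{(i+1)d}$, and the construction continues. ∎

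## References

[B] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[DG] A. Djament and T. Gaujal, *Représentations génériques des groupes linéaires finis en inégale caractéristique*, arXiv:2305.02581.

[DT1] A. Djament and A. Touzé, *Finitude homologique des foncteurs sur une catégorie additive et applications*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2111.09717.

[DT2] A. Djament and A. Touzé, *Sur la noethérianité locale des foncteurs polynomiaux*, arXiv:2211.16134.

[DT3] A. Djament and A. Touzé, *Sur la structure des représentations génériques des groupes linéaires infinis*, arXiv:2412.15231.

[DTV] A. Djament, A. Touzé and C. Vespa, *Décompositions à la Steinberg sur une catégorie additive*, Ann. Sci. Éc. Norm. Supér. 56 (2023); arXiv:1904.09190.

[FLS] V. Franjou, J. Lannes and L. Schwartz, *Autour de la cohomologie de Mac Lane des corps finis*, Invent. Math. 115 (1994).

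[H] G. Higman, *Ordering by divisibility in abstract algebras*, Proc. London Math. Soc. (3) 2 (1952).

[NW] C. St. J. A. Nash-Williams, *On well-quasi-ordering finite trees*, Proc. Cambridge Philos. Soc. 59 (1963).

[PS] A. Putman and S. V. Sam, *Representation stability and finite linear groups*, Duke Math. J. 166 (2017).

[S] P. Scholze, *Lectures on Condensed Mathematics*, arXiv:2605.03658.

[SS] S. V. Sam and A. Snowden, *Gröbner methods for representations of combinatorial categories*, J. Amer. Math. Soc. 30 (2017).
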